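\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\la}{\lambda_{p,q}}

\begin{document}
\title[Principal frequencies, inradius and the slab]{On principal frequencies, inradius\\ and the optimality of the slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35P15, 46E35, 52A40}
\keywords{Convex sets, Poincar\'e-Sobolev constants, inradius, polarization.}

\begin{abstract}
We prove that, in dimensions two and three, the infinite slab minimizes every super-homogeneous Poincar\'e-Sobolev constant among convex sets of given inradius. In these dimensions this solves a problem of Brasco, and it completes the sharp lower bound of Brasco and Mazzoleni to the whole subcritical range. The same proof allows for every admissible power of the volume.
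\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Principal frequencies, volume and inradius}
Let $N\ge2$, $1<p<\infty$ and $1\le q<p^*$, where $p^*=Np/(N-p)$ if $p<N$ and $p^*=\infty$ otherwise. The \emph{generalized principal frequency} of an open set $\Omega\subset\R^N$ is
\[
\la(\Omega)=\inf_{\varphi\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\displaystyle\int_\Omega|\nabla\varphi|^p\,dx}{\displaystyle\left(\int_\Omega|\varphi|^q\,dx\right)^{\frac pq}}.
\]
Under dilations we have
\[
\la(t\,\Omega)=t^{-\gamma}\,\la(\Omega),\qquad\mbox{where }\ \gamma=p-N+\frac{N\,p}{q}>0 .
\]
We write $|\Omega|$ for the volume of $\Omega$ and $R_\Omega$ for its \emph{inradius}, the supremum of the radii of the balls that it contains. If $\Omega$ is bounded and convex, then
\begin{equation}\label{BM}
\la(\Omega)\,|\Omega|^{\frac{p-q}{q}}\ge\left(\frac{\pi_{p,q}}{2\,R_\Omega}\right)^p,\qquad\mbox{for }1\le q\le p,
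\end{equation}
where $(\pi_{p,q})^p$ is the value of $\la$ on the interval $(0,1)$. For $p=2$ this is the lower bound of Brasco and Mazzoleni \cite[Theorem 1.1]{BM}, which contains the inequality of Hersch and Protter \cite{He,Pr} as the case $q=2$. The extension to all $p$ is in \cite{BPZ}. The constant is optimal, and it is approached by boxes which exhaust the slab
\[
S=\R^{N-1}\times(-1,1).
\]

\subsection{The super-homogeneous case}
For $q>p$, estimate \eqref{BM} fails with any positive constant (see \cite[Theorem 1.1]{BM} for $p=2$). What survives is the bound
\begin{equation}\label{HPq}
\la(\Omega)\ge \frac{C_{N,p,q}}{R_\Omega^\gamma},\qquad\mbox{for }p<q<p^*,
\end{equation}
proved for convex sets in \cite[Proposition 6.3]{Br}, with some $C_{N,p,q}>0$. The determination of the best constant is \cite[Open problem 1]{Br}, and the question is recalled in \cite{BM}. We are not aware of a solution for any $N\ge2$ and any finite $q>p>1$.

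The known proofs for $q\le p$ compare $\Omega$ with a one-dimensional problem in the distance from the boundary. This cannot work for $q>p$, since the extremals on the slab then decay at infinity and thus depend on all the variables (see \cite{BBP} for these extremals). Steiner symmetrization does not apply either, because it may increase the inradius.

\subsection{Main results}
Our first theorem solves the problem in the plane and in space.

\begin{teo}[Inradius]\label{teo:inradius}
Let $N\in\{2,3\}$ and $1<p<q<p^*$. Every open convex set $\Omega\subset\R^N$ with finite inradius satisfies
\begin{equation}\label{main}
\la(\Omega)\ge\frac{\la(S)}{R_\Omega^\gamma}.
\end{equation}
Equality holds for slabs. For bounded $\Omega$ the inequality is strict, and the constant is still the best possible in this class.
\end{teo}

Both \eqref{BM} and \eqref{main} belong to a single family of estimates. We set
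\[
\alpha_0=\max\left\{\frac{p-q}{q},\,0\right\},\qquad \alpha_1=\frac{\gamma}{N},\qquad
\mathfrak{s}(\alpha)=\inf\Big\{\la(E)\,|E|^\alpha\,:\,E\subset S\mbox{ open bounded}\Big\}.
\]

\begin{teo}[Volume and inradius]\label{teo:volume}
Let $N\in\{2,3\}$, $1<p<\infty$, $1\le q<p^*$ and $\alpha_0\le\alpha\le\alpha_1$. If $E\subset\R^N$ is an open bounded set and $\Omega$ is its convex hull, then
\begin{equation}\label{mainvol}
\la(E)\,|E|^\alpha\ge\frac{\mathfrak{s}(\alpha)}{R_\Omega^{\gamma-N\alpha}}.
\end{equation}
The constant $\mathfrak{s}(\alpha)$ is positive and cannot be increased.
\end{teo}

For $\alpha=\alpha_0$, this gives \eqref{BM} when $q\le p$ and \eqref{main} when $q>p$. For $\alpha=\alpha_1$ it is the Faber-Krahn inequality. There is a gain in the range $q\le p$ as well: for each $\alpha_0<\alpha<\alpha_1$, the constant $\mathfrak{s}(\alpha)$ is strictly larger than the one obtained by multiplying powers of \eqref{BM} and of the Faber-Krahn inequality. These facts are proved in Lemma \ref{lm:slab}.

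\begin{oss}[Previous results]
For $q<p$, Prinari and Zagati \cite{PZ} refined \eqref{BM} by means of a Lebesgue norm of the distance function. Sharp bounds involving the perimeter were then found in \cite{PP}, and in \cite{AGS} for the torsional rigidity. None of these sharp bounds covers $q>p$.

Among convex sets of given inradius, the strip or slab is also known to be extremal for several \emph{linear} quantities. These include integral means of planar Green functions \cite{BCH} and exit time distributions of stable processes \cite{BLM,MH}.
\end{oss}

\begin{oss}[Method of proof]
Like Hersch and Protter, we first replace $\Omega$ with a circumscribed polyhedron. We then fold this polyhedron by polarizations, without changing its inradius, until one face dominates all the others. Further polarizations, some of them performed only inside a wedge, bring half of the mass of a test function within distance $R_\Omega$ of that face. Finally, we cut the function into two halves of equal mass, parallel to the face, and we reflect each half. One of the new functions lives in a slab and the other in a convex set, and the two inradii add up to at most $2\,R_\Omega$.

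For polarization we refer to \cite{BS}. Selecting a polarized function through an auxiliary extremal problem is an idea which goes back to Baernstein and Taylor \cite{BT}. Cutting in half and reflecting is a classical device as well, see for instance Lopes \cite{Lo}.
\end{oss}

\begin{oss}[What remains open]
We expect Theorem \ref{teo:inradius} to hold in every dimension, but for $N\ge4$ we only prove it for cylinders over three-dimensional convex sets (Proposition \ref{prop:high}). The restriction enters only through Proposition \ref{prop:dom}, where the polyhedron must have at most four faces.

For $\alpha_0<\alpha<\alpha_1$, the optimality of $\mathfrak{s}(\alpha)$ refers to the class of all open bounded sets $E$. We do not know whether it persists among convex $E$, which is the class considered in \cite[Section 5]{BM}.
\end{oss}

\subsection{Plan of the paper}
Section \ref{sec:prelim} collects the tools. Sections \ref{sec:fold} and \ref{sec:median} contain the two rearrangement steps, and the theorems are proved in Section \ref{sec:lower}. Section \ref{sec:further} deals with cylinders and with $q=\infty$. The constant $\mathfrak{s}(\alpha)$ is studied in the Appendix.

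\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Unless otherwise stated, the dimension $N\ge2$ is arbitrary. Open sets are assumed to be nonempty, and $B_r$ is the open ball of radius $r$ centered at the origin. We write $x=(x',x_N)\in\R^{N-1}\times\R$. For a unit vector $\nu$, we set
\[
H(\nu)=\{x\in\R^N:\ps{x}{\nu}\ge1\}.
\]
We fix $\alpha\in[\alpha_0,\alpha_1]$ and put $\beta=\gamma-N\alpha$. Thus $\alpha\ge0$ and $\beta\ge0$.

\subsection{Inradius}
A \emph{frame} is a finite family $(\nu_i,w_i)_{i=0}^n$ of unit vectors $\nu_i$ and weights $w_i>0$ such that
\begin{equation}\label{balance}
\sum_{i=0}^n w_i=1\qquad\mbox{and}\qquad\sum_{i=0}^n w_i\,\nu_i=0.
\end{equation}
By the triangle inequality, each weight is at most $1/2$. We say that the frame \emph{confines} a function $u$ if $u=0$ on every $H(\nu_i)$. The next fact is classical.

\begin{lm}\label{lm:frame}
Let $\Omega\subset\R^N$ be an open bounded convex set with $R_\Omega=1$ and $B_1\subset\Omega$. There is a frame with at most $N+1$ vectors such that $\Omega\cap H(\nu_i)=\emptyset$ for every $i$.
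\end{lm}
\begin{proof}
The support function $h(\nu)=\sup_{x\in\Omega}\ps{x}{\nu}$ is continuous, and $h\ge1$ on the unit sphere. Let $C$ be the compact set of unit vectors at which $h=1$. Suppose that $0$ is not in the convex hull of $C$. Then there is a vector $e$ with $\ps{e}{\nu}<0$ for all $\nu\in C$. For small $\varepsilon>0$ we get $h(\nu)-\varepsilon\,\ps{e}{\nu}>1$ on the whole sphere. Thus $\Omega$ contains a ball centered at $\varepsilon\,e$ with radius larger than $1$, which is impossible. We conclude by Carath\'eodory's theorem.
\end{proof}

\subsection{Poincar\'e-Sobolev constants}
Let $\mathcal{L}$ be the set of nonnegative, compactly supported Lipschitz functions $u\not\equiv0$ on $\R^N$. For $u\in\mathcal L$ we define
\[
D(u)=\int|\nabla u|^p\,dx,\qquad M(u)=\int u^q\,dx,\qquad V(u)=|\{u>0\}|,\qquad Q(u)=\frac{D(u)\,V(u)^\alpha}{M(u)^{p/q}},
\]
and we call $R(u)$ the inradius of the convex hull of $\{u>0\}$. The product $Q(u)\,R(u)^\beta$ is invariant under rigid motions and dilations. We set
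\[
\mathfrak{c}=\inf_{u\in\mathcal L}Q(u)\,R(u)^\beta<+\infty.
\]
By mollifying $(u-\varepsilon)_+$, we see that $D(u)\ge\la(\{u>0\})\,M(u)^{p/q}$. Conversely, if $\varphi\in C_0^\infty(E)\setminus\{0\}$, then $|\varphi|\in\mathcal L$ and $V(|\varphi|)\le|E|$. Therefore
\begin{equation}\label{sQ}
\mathfrak{s}(\alpha)=\inf\big\{Q(u):u\in\mathcal L,\ \{u>0\}\subset S\big\},
\end{equation}
and by scaling
\begin{equation}\label{inslab}
Q(u)\ge\mathfrak{s}(\alpha)\,r^{-\beta},\qquad\mbox{if $\{u>0\}$ lies in a slab of width $2\,r$.}
\end{equation}
In the same way, \eqref{mainvol} follows once we know that $\mathfrak{c}\ge\mathfrak{s}(\alpha)$.

Let $u_0\in\mathcal L$ be an $L$-Lipschitz function which vanishes outside $B_T$. We will rearrange it within the class
\begin{equation}\label{A}
\mathcal{A}=\left\{u\in\mathcal L\,:\,\begin{array}{c} u\mbox{ is $L$-Lipschitz},\quad u=0\mbox{ outside }B_T,\\ M(u)=M(u_0),\quad D(u)\le D(u_0),\quad V(u)\le V(u_0)\end{array}\right\}.
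\end{equation}
This class is compact for the uniform convergence, by the Ascoli-Arzel\`a theorem and the lower semicontinuity of $D$ and $V$. Every $u\in\mathcal A$ satisfies $Q(u)\le Q(u_0)$.

\subsection{Polarization}
For a unit vector $e$, let $\sigma_e\,x=x-2\,\ps{x}{e}\,e$. The \emph{polarization} of $u\in\mathcal L$ is
\[
u^e(x)=\begin{cases}\max\{u(x),\,u(\sigma_e\,x)\},&\mbox{if }\ps{x}{e}\ge0,\\ \min\{u(x),\,u(\sigma_e\,x)\},&\mbox{if }\ps{x}{e}\le0.\end{cases}
\]

\begin{lm}\label{lm:pol}
Let $u\in\mathcal L$, let $\nu$ be a unit vector and let $W$ be an open set with $\sigma_e\,W=W$.
\begin{enumerate}
\item If $u$ is $L$-Lipschitz, so is $u^e$. The integrals over $W$ of $|\nabla u|^p$, $u^q$ and $1_{\{u>0\}}$ do not change when $u$ is replaced by $u^e$. In particular, $\mathcal A$ is stable under polarization.
\item If $\ps{e}{\nu}>0$, then $\int_W(u^e-u)\,\ps{x}{\nu}\,dx>0$, unless $u^e=u$ in $W$.
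\item If $u=0$ on $H(\nu)\cup H(\sigma_e\,\nu)$, the same holds for $u^e$.
\item If $u=0$ on $H(\nu)$, then $u^e=0$ on $H(\nu')$, where $\nu'=\nu-2\,\ps{\nu}{e}_+\,e$.
\end{enumerate}
\end{lm}
\begin{proof}
The function $u^e$ is $L$-Lipschitz on both closed half-spaces, and thus on $\R^N$. At every point, the pair $(u^e,u^e\circ\sigma_e)$ is a permutation of $(u,u\circ\sigma_e)$. The same is true almost everywhere for the gradients, and this gives (1). Since $u^e-u$ is odd with respect to $\sigma_e$, the integral in (2) equals
\[
2\,\ps{e}{\nu}\int_{W\cap\{\ps{x}{e}>0\}}(u^e-u)\,\ps{x}{e}\,dx,
\]
whose integrand is continuous and nonnegative. Point (3) holds because the set in question is invariant under $\sigma_e$.

For (4), observe that $\nu'\in\{\nu,\sigma_e\,\nu\}$ and $\ps{\nu'}{e}\le0$. If $x\in H(\nu')$, at least one of the points $x$, $\sigma_e\,x$ lies in $H(\nu)$. This settles the case $\ps{x}{e}\le0$. If $\ps{x}{e}\ge0$, then $\sigma_e\,x\in H(\nu')$ too, so both points lie in $H(\nu)$.
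\end{proof}

\section{Folding the polyhedron}\label{sec:fold}

We say that a frame is \emph{dominated} if its vectors are distinct and
\begin{equation}\label{dom}
\ps{\nu_l}{\nu_0}\le\ps{\nu_l}{\nu_j},\qquad\mbox{for every }j,l\ge1.
\end{equation}
For the outer normals of a triangle, this means that $\nu_0$ corresponds to a longest side. A tetrahedron need not have such a face, so we have to change it. We do this by the following operation.

\begin{lm}\label{lm:fold}
Let $u\in\mathcal L$ be confined by a frame. Suppose that $\nu_i\ne\nu_j$ and $w_i+w_j\ge1/2$, and set
\[
e=\frac{\nu_i-\nu_j}{|\nu_i-\nu_j|},\qquad t=\frac{2}{|\nu_i-\nu_j|}\sum_{l\ne i,j}w_l\,\ps{\nu_l}{e}_+,\qquad \nu_l'=\nu_l-2\,\ps{\nu_l}{e}_+\,e.
\]
Then $t\le w_j$, and the pairs
\[
(\nu_i,w_i+t),\qquad(\nu_j,w_j-t),\qquad(\nu'_l,w_l)\ \mbox{ for }l\ne i,j,
\]
form a frame which confines $u^e$. Here the second pair is omitted if $t=w_j$.
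\end{lm}
\begin{proof}
From \eqref{balance} and the definition of $t$ we get
\[
(w_i+t)\,\nu_i+(w_j-t)\,\nu_j=-\sum_{l\ne i,j}w_l\,\nu_l'.
\]
If we had $t>w_j$, taking the scalar product with $\nu_i$ would give
\[
\frac12\le w_i+w_j<(w_i+t)-(t-w_j)\,\ps{\nu_i}{\nu_j}\le\sum_{l\ne i,j}w_l\le\frac12,
\]
which is absurd. Thus $t\le w_j$, and the new family is a frame. Since $\sigma_e\,\nu_i=\nu_j$, it confines $u^e$ by points (3) and (4) of Lemma \ref{lm:pol}.
\end{proof}

\begin{prop}\label{prop:dom}
Let $u_0\in\mathcal L$ be confined by a frame with at most four vectors, all lying in a linear subspace $Z$. Then some function of the class \eqref{A} is confined by a dominated frame with vectors in $Z$.
\end{prop}
\begin{proof}
Consider the frames with at most four vectors, all in $Z$, which confine some function of $\mathcal A$. Among them, we choose one which maximizes $\sum_i w_i^2$. To see that it exists, take a maximizing sequence along which functions, vectors and weights converge, and discard the vectors whose weights tend to $0$.

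The vectors of this frame are distinct, since merging two equal ones would increase $\sum_i w_i^2$. We label them so that $w_0\ge\dots\ge w_n$, and we write $g_{ij}=\ps{\nu_i}{\nu_j}$. If $i<j$ and $t>0$, then $(w_i+t)^2+(w_j-t)^2>w_i^2+w_j^2$. By maximality, we must have $t=0$ whenever Lemma \ref{lm:fold} applies with $i<j$. In other words,
\begin{equation}\label{rule}
i<j\ \mbox{ and }\ w_i+w_j\ge\frac12\qquad\Longrightarrow\qquad g_{li}\le g_{lj}\ \mbox{ for every }l\ne i,j.
\end{equation}
Condition \eqref{dom} is trivial for $l=j$, so it holds for every $j$ such that $w_0+w_j\ge1/2$. If $n\le2$, this covers all $j$, because no weight exceeds $1/2$. If $n=3$, it covers $j=1$ and $j=2$, by the ordering of the weights.

It remains to treat $j=n=3$ when $w_0+w_3<1/2$. In this case $w_1+w_2>1/2$, and \eqref{rule} applied to the pairs $(0,1)$ and $(1,2)$ gives
\begin{equation}\label{four}
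g_{02}\le g_{12},\qquad g_{03}\le g_{13},\qquad g_{01}\le g_{02},\qquad g_{13}\le g_{23}.
\end{equation}
The scalar product of $\sum_i w_i\,\nu_i=0$ with $\nu_3-\nu_2$ yields
\[
w_0\,(g_{03}-g_{02})+w_1\,(g_{13}-g_{12})=(w_2-w_3)\,(1-g_{23})\ge0.
\]
Hence $g_{02}\le g_{03}$ or $g_{12}\le g_{13}$. In both cases, the first two inequalities in \eqref{four} imply $g_{02}\le g_{13}$. The last two then give
\[
g_{01}\le g_{02}\le g_{13}\le g_{23}.
\]
In particular $g_{01}\le g_{13}$ and $g_{02}\le g_{23}$, which is \eqref{dom} for $j=3$.
\end{proof}

\section{Locating the mass}\label{sec:median}

We now push the mass towards the dominating face. Here the number of vectors is irrelevant.

\begin{prop}\label{prop:median}
If a dominated frame confines some function of $\mathcal A$, then it confines a function $u\in\mathcal A$ such that
\begin{equation}\label{median}
\int_{\{\ps{x}{\nu_0}>0\}}u^q\,dx\ge\frac{M(u)}{2}.
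\end{equation}
\end{prop}
\begin{proof}
The functions of $\mathcal A$ confined by the frame form a nonempty compact set $\mathcal A'$. We choose $u$ which maximizes $\int u\,\ps{x}{\nu_0}\,dx$ in $\mathcal A'$. We set
\[
e_j=\frac{\nu_0-\nu_j}{|\nu_0-\nu_j|}\quad\mbox{for }j=1,\dots,n,\qquad\quad\Gamma=\Big\{\sum_{j=1}^n c_j\,e_j\,:\,c_j\ge0\Big\}.
\]
Since $\sigma_{e_j}\,\nu_0=\nu_j$, the vectors $e_j$ are distinct. By \eqref{balance} we have $\nu_0=\sum_{j\ge1}w_j\,(\nu_0-\nu_j)$, so that $\nu_0\in\Gamma$. Moreover, by \eqref{dom},
\begin{equation}\label{cone}
\ps{e}{\nu_0}>0\quad\mbox{and}\quad\ps{e}{\nu_m}\le0,\qquad\mbox{for every }e\in\Gamma\setminus\{0\}\mbox{ and }m\ge1.
\end{equation}

We will use polar coordinates adapted to a pair of distinct unit vectors of $\Gamma$. By \eqref{cone}, such vectors form an angle $\delta\in(0,\pi)$. Thus we can write them as $e(0)$ and $e(\delta)$, where
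\[
e(\tau)=\sin\tau\;a-\cos\tau\;b,
\]
for suitable orthonormal vectors $a,b$. We have $e(\tau)\in\Gamma$ for $0\le\tau\le\delta$. For $r\ge0$ and $y$ orthogonal to $a$ and $b$, we put
\[
x(\psi)=r\,(\cos\psi\;a+\sin\psi\;b)+y,
\]
leaving the dependence on $r$ and $y$ implicit (the variable $y$ is absent if $N=2$). Then
\begin{equation}\label{polar}
\ps{x(\psi)}{e(\tau)}=r\,\sin(\tau-\psi),\qquad\sigma_{e(\tau)}\,x(\psi)=x(2\,\tau-\psi),\qquad\partial_\psi x(\psi)=-r\,e(\psi).
\end{equation}
The rest of the proof is divided into four steps.

\vskip.2cm\noindent
{\bf 1. Global polarizations.} By \eqref{cone} and points (1), (3) and (4) of Lemma \ref{lm:pol}, we have $u^{e_j}\in\mathcal A'$. Point (2) and the maximality of $u$ then give
\begin{equation}\label{polarized}
u^{e_j}=u,\qquad\mbox{for }j=1,\dots,n.
\end{equation}

\vskip.2cm\noindent
{\bf 2. Polarization in a wedge.} Take $j\ne l$ and choose the coordinates so that $e_j=e(0)$ and $e_l=e(\delta)$. Fix $\tau\in(0,\delta)$. By using \eqref{polarized} first for $e_l$ and then for $e_j$, we get
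\[
u(x(\tau+\delta))\le u(x(\delta-\tau))\le u(x(\tau-\delta)).
\]
This says that $u^{e(\tau)}=u$ on the boundary of the wedge
\[
W=\{x(\psi)\,:\,|\psi-\tau|<\delta,\ r>0,\ y\mbox{ arbitrary}\},
\]
which is invariant under $\sigma_{e(\tau)}$. Let $v$ be equal to $u^{e(\tau)}$ in $W$ and to $u$ elsewhere. As we are gluing two $L$-Lipschitz functions on $\R^N$ which agree on $\partial W$, the function $v$ is $L$-Lipschitz. Thus $v\in\mathcal A$, by Lemma \ref{lm:pol} (1).

We claim that $v\in\mathcal A'$. For $m\ge1$, it vanishes on $H(\nu_m)$ by \eqref{cone} and Lemma \ref{lm:pol} (4). As for $H(\nu_0)$, the only points where $v$ can exceed $u$ have the form $x(\tau-t)$, with $0<t<\delta$. Suppose that such a point lies in $H(\nu_0)$. By applying $\sigma_{e_j}$, we get $x(t-\tau)\in H(\nu_j)$. By \eqref{polar} and \eqref{cone},
\[
x(t+\tau)=x(t-\tau)-2\,r\,\sin\tau\;e(t)\qquad\mbox{and}\qquad\ps{e(t)}{\nu_j}\le0,
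\]
so that $x(\tau+t)\in H(\nu_j)$, too. Hence
\[
v(x(\tau-t))=\max\{u(x(\tau-t)),\,u(x(\tau+t))\}=0,
\]
and the claim follows.

By maximality and Lemma \ref{lm:pol} (2), we conclude that $v=u$. This means that $u(x(\tau+t))\le u(x(\tau-t))$ for $0<t<\delta$. Letting $t\to0$, we obtain
\begin{equation}\label{rot}
\ps{\nabla u(x(\tau))}{e(\tau)}\ge0,
\end{equation}
whenever $0<\tau<\delta$, $r>0$ and $u$ is differentiable at $x(\tau)$.

\vskip.2cm\noindent
{\bf 3. From pairs to the whole cone.} We show that almost every $x\in\R^N$ has the following property:
\begin{equation}\label{grad}
\ps{\nabla u(x)}{e}\ge0,\qquad\mbox{for every }e\in\Gamma\mbox{ such that }\ps{x}{e}=0.
\end{equation}
Let $u$ be differentiable at $x$, and let all the numbers $\xi_j=\ps{x}{e_j}$ be nonzero. Suppose that $\xi_j<0<\xi_l$. In the coordinates of Step 2, this means that $x=x(\tau)$ with $0<\tau<\delta$ and $r>0$. Moreover,
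\[
e_{jl}:=\xi_l\,e_j-\xi_j\,e_l=r\,\sin\delta\;e(\tau).
\]
Thus $\ps{\nabla u(x)}{e_{jl}}\ge0$, by \eqref{rot}. Now let $e=\sum_j c_j\,e_j\ne0$ be orthogonal to $x$, with $c_j\ge0$. Then
\[
\kappa:=\sum_{\xi_l>0}c_l\,\xi_l=-\sum_{\xi_j<0}c_j\,\xi_j>0\qquad\mbox{and}\qquad e=\frac1\kappa\sum_{\xi_j<0<\xi_l}c_j\,c_l\,e_{jl},
\]
which proves \eqref{grad}.

\vskip.2cm\noindent
{\bf 4. Concavity.} For a unit vector $e$, let
\[
\Phi(e)=\int_{\{\ps{x}{e}>0\}}u^q\,dx.
\]
Take any two distinct unit vectors $e(0),e(\delta)\in\Gamma$ and set
\[
F(\psi)=\iint u(x(\psi))^q\,r\,dr\,dy.
\]
This function is Lipschitz and $2\pi$-periodic. Both $x(\tau)$ and $x(\tau-\pi)$ are orthogonal to $e(\tau)$. At these two points, $\partial_\psi x$ equals $-r\,e(\tau)$ and $r\,e(\tau)$, respectively. By \eqref{grad} and Fubini's theorem,
\[
F'(\tau)\le0\le F'(\tau-\pi),\qquad\mbox{for a.\,e. }\tau\in(0,\delta).
\]
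Since
\[
\Phi(e(\tau))=\int_{\tau-\pi}^{\tau}F(\psi)\,d\psi,
\]
the function $\tau\mapsto\Phi(e(\tau))$ is concave on $[0,\delta]$. Therefore, if $\Phi\ge M(u)/2$ at two unit vectors of $\Gamma$, the same holds on the arc which joins them. By \eqref{polarized}, we have $\Phi(e_j)\ge M(u)/2$ for every $j$. By induction on the number of nonzero coefficients $c_j$, this bound extends to every unit vector of $\Gamma$. In particular it holds at $\nu_0$, which is \eqref{median}.
\end{proof}

\section{Lower bound}\label{sec:lower}

The previous two sections allow us to split a function into two, with a control on both supports.

\begin{lm}\label{lm:cut}
Let $u_0\in\mathcal L$ vanish outside $B_T$ and be confined by a frame with at most four vectors. Then there are $s\in[0,1)$ and $v_+,v_-\in\mathcal L$ such that:
\begin{enumerate}
\item up to a rigid motion, $\{v_+>0\}\subset\{|x'|<T,\ |x_N|<1-s\}$;
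\item $R(v_-)\le1+s$;
\item $Q(u_0)^2\ge Q(v_+)\,Q(v_-)$ and $Q(u_0)\ge2^{-1-\alpha}\,Q(v_+)$.
\end{enumerate}
\end{lm}
\begin{proof}
By Propositions \ref{prop:dom} and \ref{prop:median}, there is $u\in\mathcal A$ which is confined by a dominated frame and satisfies \eqref{median}. As $u=0$ on $H(\nu_0)$, we can find $s\in[0,1)$ such that the hyperplane $\Pi=\{\ps{x}{\nu_0}=s\}$ bisects the integral of $u^q$. Let $v_+$ and $v_-$ be the functions which are symmetric with respect to $\Pi$ and agree with $u$ on $\{\ps{x}{\nu_0}\ge s\}$ and on $\{\ps{x}{\nu_0}\le s\}$, respectively. Point (1) is clear. Moreover,
\[
M(v_\pm)=M(u),\qquad D(u)=\frac{D(v_+)+D(v_-)}2,\qquad V(u)=\frac{V(v_+)+V(v_-)}2.
\]
Recall that $Q(u_0)\ge Q(u)$. The first inequality in (3) then follows by comparing arithmetic and geometric means, and the second one by dropping the terms which contain $v_-$.

We now prove (2). For $j\ge1$, conditions \eqref{dom} and \eqref{balance} give
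\[
\ps{\nu_j}{\nu_0}\le\sum_{i=0}^n w_i\,\ps{\nu_j}{\nu_i}=0.
\]
Each point of $\{v_->0\}$ has the form $x+t\,\nu_0$, with $u(x)>0$ and $t\ge0$. Hence the convex hull $K$ of $\{v_->0\}$ is contained in $\{\ps{x}{\nu_j}<1\}$, for every $j\ge1$. Being bounded, convex and symmetric with respect to $\Pi$, the set $K$ contains an open ball of radius $R(v_-)$ centered at some $x_0\in\Pi$. Thus
\[
\ps{x_0}{\nu_j}+R(v_-)\le1,\qquad\mbox{for }j=1,\dots,n.
\]
We multiply by $w_j$ and sum. Since $\sum_{j\ge1}w_j\,\nu_j=-w_0\,\nu_0$, we obtain
\[
R(v_-)\le1+\frac{w_0}{1-w_0}\,s\le1+s,
\]
where in the last step we used that $w_0\le1/2$ and $s\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:volume}]
We write $\mathfrak s=\mathfrak{s}(\alpha)$, which is positive by Lemma \ref{lm:slab}. Let $u_0\in\mathcal L$ be such that $R(u_0)=1$. Since $N\le3$, by Lemma \ref{lm:frame} a translate of $u_0$ is confined by a frame with at most four vectors. We apply Lemma \ref{lm:cut}. By \eqref{inslab} and the definition of $\mathfrak c$,
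\[
Q(v_+)\ge\mathfrak s\,(1-s)^{-\beta}\qquad\mbox{and}\qquad Q(v_-)\ge\mathfrak c\,(1+s)^{-\beta}.
\]
It follows that
\[
Q(u_0)\ge2^{-1-\alpha}\,\mathfrak s\qquad\mbox{and}\qquad Q(u_0)^2\ge\frac{\mathfrak s\,\mathfrak c}{(1-s^2)^{\beta}}\ge\mathfrak s\,\mathfrak c.
\]
By scale invariance, the infimum of $Q(u_0)$ over these functions is $\mathfrak c$. We thus get $\mathfrak c>0$ and $\mathfrak c^2\ge\mathfrak s\,\mathfrak c$. Therefore $\mathfrak c\ge\mathfrak s$, which proves \eqref{mainvol}.

The constant is optimal, because the convex hull of a set $E\subset S$ has inradius at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:inradius}]
We take $\alpha=0$, so that $\beta=\gamma$.

\vskip.2cm\noindent
{\bf 1. Inequality and sharpness.} Test functions have compact support, so $\mathfrak s(0)=\la(S)$. For the same reason, the bounded convex sets $S_\ell=\{|x'|<\ell,\ |x_N|<1\}$ satisfy $\la(S_\ell)\to\la(S)$ as $\ell\to\infty$. They have inradius $1$ for $\ell\ge1$, and this gives the sharpness. If $\varphi\in C^\infty_0(\Omega)\setminus\{0\}$, then $R(|\varphi|)\le R_\Omega$. Thus \eqref{main} follows from the inequality $\mathfrak c\ge\la(S)$ which we have just proved.

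\vskip.2cm\noindent
{\bf 2. Strict inequality.} Let $\Omega$ be bounded. We may assume that $R_\Omega=1$ and $B_1\subset\Omega\subset B_T$. By Lemma \ref{lm:frame}, we can apply Lemma \ref{lm:cut} to $u_0=|\varphi|$, for every $\varphi\in C^\infty_0(\Omega)\setminus\{0\}$. If $s\ge1/2$, we get
\[
Q(u_0)^2\ge\frac{\la(S)^2}{(1-s^2)^\gamma}\ge\left(\frac43\right)^\gamma\la(S)^2.
\]
If $s<1/2$, then $\{v_+>0\}$ lies in a copy of $(1-s)\,S_{2T}$, and we get
\[
Q(u_0)^2\ge\la(S_{2T})\,\la(S).
\]
Neither lower bound depends on $\varphi$, so it is enough to check that $\la(S_{2T})>\la(S)$. Since $q<p^*$, the value $\la(S_{2T})$ is attained by a nonnegative function of $W^{1,p}_0(S_{2T})$. If the two constants were equal, its extension by zero would be a minimizer on $S$. It would then be a nontrivial, nonnegative, weakly $p$-superharmonic function in $S$ which vanishes on an open subset. This contradicts the strong minimum principle.
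\end{proof}

\section{Further estimates}\label{sec:further}

In higher dimensions, the argument gives a bound in terms of any three-dimensional projection. This bound is sharp for cylinders, since the slab is one of them.

\begin{prop}[Cylinders]\label{prop:high}
Let $N\ge4$, $1\le q<p^*$ and $\alpha_0\le\alpha\le\alpha_1$. Let $\Omega=\omega\times\R^{N-3}$, where $\omega\subset\R^3$ is an open convex set with finite inradius. Then \eqref{mainvol} holds for every open bounded set $E\subset\Omega$. In particular, if $q>p$, then $\Omega$ satisfies \eqref{main}.
\end{prop}
\begin{proof}
Let $Z=\R^3\times\{0\}$. We redefine $R(u)$ as the inradius, within $Z$, of the orthogonal projection of the convex hull of $\{u>0\}$, and we redefine $\mathfrak c$ accordingly. The product $Q(u)\,R(u)^\beta$ is still invariant under translations and dilations. Lemma \ref{lm:frame}, applied in $Z$, provides a frame with at most four vectors, all in $Z$. The dominated frame of Proposition \ref{prop:dom} lies in $Z$ as well. Hence the proof of point (2) of Lemma \ref{lm:cut} applies to the projection of $K$ on $Z$. The rest is unchanged, and we get $\mathfrak c\ge\mathfrak s(\alpha)$. Finally, $R(u)\le R_\omega=R_\Omega$ whenever $\{u>0\}\subset\Omega$.
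\end{proof}

\begin{oss}[The endpoint $q=\infty$]
Let $N\in\{2,3\}$ and $p>N$. Then \eqref{main} also holds for $q=\infty$, with $\gamma=p-N$. Indeed, interpolation between $L^p$ and $L^\infty$ gives
\[
\la(S)\ge\lambda_{p,p}(S)^{\frac pq}\,\lambda_{p,\infty}(S)^{1-\frac pq}.
\]
It is then enough to write \eqref{main} for a fixed test function and let $q\to\infty$.
\end{oss}

\appendix
\section{The constant of the slab}

\begin{lm}\label{lm:slab}
Let $N\ge2$, $1<p<\infty$ and $1\le q<p^*$. Then
\[
\mathfrak s(\alpha_0)=\begin{cases}(\pi_{p,q}/2)^p,&\mbox{if }q\le p,\\ \la(S),&\mbox{if }q>p,\end{cases}\qquad\mbox{and}\qquad\mathfrak s(\alpha_1)=\la(B_1)\,|B_1|^{\alpha_1}.
\]
Moreover, for $0<t<1$ we have
\begin{equation}\label{interp}
\mathfrak s\big((1-t)\,\alpha_0+t\,\alpha_1\big)\ge\mathfrak s(\alpha_0)^{1-t}\,\mathfrak s(\alpha_1)^t>0,
\end{equation}
and the first inequality is strict if $q\le p$.
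\end{lm}
\begin{proof}
The value of $\mathfrak s(\alpha_1)$ is given by the Faber-Krahn inequality, which states that balls minimize $\la(E)\,|E|^{\alpha_1}$. If $q>p$, then $\alpha_0=0$ and $\mathfrak s(0)=\la(S)$, which is positive by \eqref{HPq}.

Let $q\le p$. We use \eqref{sQ}, and we write $Q_\alpha$ to display the exponent. Take $u\in\mathcal L$ with $\{u>0\}\subset S$, and let $\ell(x')\le2$ be the measure of $\{u(x',\cdot)>0\}$. The one-dimensional Faber-Krahn inequality gives
\[
\left(\frac{\pi_{p,q}}2\right)^q\int u^q\,dx_N\le\ell(x')^{1-\frac qp}\left(\int|\partial_Nu|^p\,dx_N\right)^{\frac qp}.
\]
We integrate in $x'$ and use H\"older's inequality, to get
\begin{equation}\label{slice}
\left(\frac{\pi_{p,q}}2\right)^p\le\frac{V(u)^{\alpha_0}}{M(u)^{p/q}}\int|\partial_Nu|^p\,dx\le Q_{\alpha_0}(u).
\end{equation}
Thus $\mathfrak s(\alpha_0)\ge(\pi_{p,q}/2)^p$. For the opposite inequality, we test with $\min\{1,(k-|x'|)_+\}\,|\varphi(x_N)|$, let $k\to\infty$ and then minimize over $\varphi\in C^\infty_0((-1,1))\setminus\{0\}$.

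For every $q$, estimate \eqref{interp} follows from the identity
\[
Q_{(1-t)\alpha_0+t\alpha_1}=Q_{\alpha_0}^{1-t}\,Q_{\alpha_1}^t.
\]
Suppose that $q\le p$ and that equality holds in \eqref{interp}. Then there is a sequence $(u_k)$ which is minimizing for both $\mathfrak s(\alpha_0)$ and $\mathfrak s(\alpha_1)$. We normalize it by $D(u_k)=1$. By \eqref{slice}, we have $\int|\partial_Nu_k|^p\,dx\to1$. By homogeneity, for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
|z'|^p\le\varepsilon\,|z|^p+C_\varepsilon\,(|z|^p-|z_N|^p),\qquad\mbox{for every }z\in\R^N.
\]
Hence $\int|\nabla_{x'}u_k|^p\,dx\to0$. The functions $\widetilde u_k(x)=u_k(2\,x',x_N)$ still vanish outside $S$, and they satisfy
\[
\lim_{k\to\infty}\frac{Q_{\alpha_1}(\widetilde u_k)}{Q_{\alpha_1}(u_k)}=2^{(1-N)\left(1+\alpha_1-\frac pq\right)}=2^{-\frac{N-1}{N}\,p}<1.
\]
This is impossible, since $(u_k)$ is minimizing for $\mathfrak s(\alpha_1)>0$.
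\end{proof}

\end{document}
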